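\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\LL}{\Lambda}
\newcommand{\GG}{\Gamma}
\newcommand{\xa}{\alpha}
\newcommand{\xb}{\beta}
\newcommand{\dtnL}{\Delta_{\nu}\Lambda}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\lrw}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title{On Square-Zero Elements and Higher Preprojective Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 16G20; Secondary 16S37, 16E40}

\keywords{twisted trivial extension; preprojective algebra; Koszul algebra;
quadratic dual; square-zero element}

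\begin{abstract}
We give a short proof of Guo's theorem that
$\Pi(\LL^{!,op})\simeq(\dtnL)^{!,op}$ for a Koszul $n$-homogeneous algebra
$\LL$, where $\Pi$ denotes the $(n+1)$-preprojective algebra and $\dtnL$ is a
twisted trivial extension.
The homomorphisms from either side to any algebra are the solutions of the same
equation $x^2=0$, so no relations of $\Pi(\LL^{!,op})$ or of $\dtnL$ have to
be found.
\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebra of a quiver can be defined by generators and
relations \cite{gp79}, or as the tensor algebra of an Ext bimodule
\cite{bgl87,r98}.
The second definition extends to an algebra $\GG$ of global dimension $n$, and
gives the $(n+1)$-preprojective algebra $\Pi(\GG)$ of Iyama and Oppermann
\cite{io13} (see also \cite{k11}).

Mart\'inez-Villa related the quadratic duals of classical preprojective
algebras to trivial extensions \cite{m96}.
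For arbitrary $n$, Guo proved in Theorem 5.3 of \cite{g19} that
$\Pi(\LL^{!,op})\simeq(\dtnL)^{!,op}$ when $\LL$ is Koszul and
$n$-homogeneous.
That proof describes the relations of $\dtnL$, computes those of
$\Pi(\LL^{!,op})$ by dualizing the Koszul bimodule resolution as in
\cite{th16}, checks that the two sets are orthogonal, and counts dimensions.
Grant and Iyama obtained the result independently, over any separable base, as
a part of Theorem 5.2 of \cite{gi20}.
They too start from a presentation of the preprojective algebra, and they
compare its quadratic dual with the trivial extension.
Han, Liu and Wang showed that the Koszul dual of a dg trivial extension,
defined by the cobar construction, is a Calabi-Yau completion, and deduced
Guo's theorem from this (Section 5.2 of \cite{hlw19}).

In this paper, we prove the theorem by comparing the homomorphisms from the
two algebras to an arbitrary algebra $B$.
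A homomorphism $A^{!,op}\to B$ is a square-zero element of degree one in
$A\otimes_kB$.
For $A=\dtnL$, such an element has two components $c$ and $w$, and
\[
(c,w)^2=(c^2,\ cw+(-1)^nwc).
\]
The first entry vanishes when $c$ is a homomorphism from $\GG=\LL^{!,op}$ to
$B$.
The second is, up to sign, the Koszul differential of $w$, and it vanishes
when $w$ is a bimodule map $\Ext^n_{\GG^e}(\GG,\GG^e)\to B$.
Together these two maps are a homomorphism $\Pi(\GG)\to B$.
The argument needs no presentation of $\Pi(\GG)$ or of $\dtnL$, no formula for
the dual of the Koszul differential, no dimension count and no dg algebras.
It quotes only the standard facts on Koszul algebras stated in Section 4, which
are also the starting point of \cite{g19} and \cite{gi20}.
It applies to every Koszul algebra of top degree $n$ on a finite quiver,
whether or not $\dtnL$ is quadratic.

The ingredients are known separately.
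Lemma \ref{square} is a quiver form of a property of quadratic duals that goes
back to Manin \cite{m87}.
Writing the Koszul differential as a commutator, as in Lemma \ref{commutator},
is familiar from \cite{v94} and from Koszul calculus \cite{bls15,bt19}.
The isomorphism \eqref{top} is the top degree case of the argument for Van den
Bergh duality \cite{v98}; compare Proposition 4.3 of \cite{a26}.
For $n=1$, the idea of identifying the preprojective algebra through its
representations appears in \cite{r98}.
Our contribution is to combine these into a proof of Guo's theorem, and we
prove each of them in the form needed.

Section 2 fixes the notation and describes the homomorphisms out of a
quadratic dual.
Sections 3 and 4 describe those out of $(\dtnL)^{!,op}$ and out of $\Pi(\GG)$,
respectively, and the theorem is deduced in Section 5.

\section{Preliminary}

Fix a field $k$ and a finite product $S=\bigoplus_{i\in Q_0}ke_i$ of copies of
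$k$.
An {\em $S$-algebra} is a $k$-algebra $B$ with a unital homomorphism $S\to B$,
whose image need not be central.
We write $\Alg_S(A,B)$ for the set of $k$-algebra homomorphisms $A\to B$
preserving each $e_i$, and $D=\Hom_k(-,k)$.
For $S$-bimodules $X$ and $Y$, put
\[
X\circ Y=\bigoplus_{i,j\in Q_0}e_jXe_i\otimes_ke_jYe_i
\ \subseteq\ X\otimes_kY.
\]

By a {\em graded algebra} we mean $A=A_0\oplus A_1\oplus\cdots$ with $A_0=S$
and each $A_t$ finite dimensional.
Its quiver $Q$ has a basis of $e_jA_1e_i$ as the arrows from $i$ to $j$;
oriented cycles are allowed.
Let $Q_t$ denote the set of paths of length $t$, and let
$\mu_t:kQ_t\to A_t$ be the multiplication map.
Equip $kQ_t$ with the bilinear form for which $Q_t$ is an orthonormal basis.
The transpose of $\mu_t$ is then
\begin{equation}\label{hat}
DA_t\lrw kQ_t,\qquad
\xi\longmapsto\wh\xi=\sum_{p\in Q_t}\xi(\mu_t(p))\,p.
\end{equation}
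So this map has image $(\Ker\mu_t)^\perp$, and it is injective if $\mu_t$ is
surjective.
The {\em quadratic dual} of $A$ is
\begin{equation}\label{dual}
A^{!,op}=kQ/\bigl((\Ker\mu_2)^\perp\bigr)
=kQ/\bigl(\,\wh\xi\mid\xi\in DA_2\bigr).
\end{equation}
For quadratic $A$ this is the definition in \cite{g19}.
In general it is the dual of the quadratic part $kQ/(\Ker\mu_2)$ of $A$.

\begin{lem}\label{square}
Let $A$ be a graded algebra and let $B$ be an $S$-algebra.
Then $f\mapsto c_f=\sum_{\xa\in Q_1}\xa\otimes f(\xa)$ is a bijection
\[
\Alg_S(A^{!,op},B)\lrw\{x\in A_1\circ B\mid x^2=0\mbox{ in }A\otimes_kB\},
\]
natural in $B$.
\end{lem}

\begin{proof}
A homomorphism $f\in\Alg_S(kQ,B)$ is a free choice of $f(\xa)\in e_jBe_i$ for
each arrow $\xa:i\to j$.
So $f\mapsto c_f$ is a bijection from $\Alg_S(kQ,B)$ to $A_1\circ B$.
We have $c_f^2=\sum_{p\in Q_2}\mu_2(p)\otimes f(p)$, and hence
$(\xi\otimes1)(c_f^2)=f(\wh\xi\,)$ for all $\xi\in DA_2$.
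By \eqref{dual}, $c_f^2=0$ if and only if $f$ factors through $A^{!,op}$.
\end{proof}

\section{Quadratic dual of a twisted trivial extension}

From now on, $\LL=\LL_0\oplus\cdots\oplus\LL_n$ is a graded algebra of
{\em top degree $n$}, that is, with $\LL_n\neq0$.
We write $Q$ for its quiver and $\GG=\LL^{!,op}$.
Such an algebra is called {\em $n$-homogeneous} in \cite{g19} if it is a
quotient of $kQ$ in which every maximal nonzero path has length $n$.
We will not need this further condition.

The space $D\LL$ is a $\LL$-bimodule by $(a\xi b)(z)=\xi(bza)$.
Let $\nu$ be the automorphism of $\LL$ acting on $\LL_t$ by $(-1)^{nt}$.
The {\em twisted trivial extension} $\dtnL$ is the space $\LL\oplus D\LL$ with
the product and grading
\[
(a,\xi)(b,\eta)=(ab,\ a\eta+\xi\nu(b)),\qquad
(\dtnL)_t=\LL_t\oplus D\LL_{n+1-t}.
\]
Its quiver $\tQ$ consists of $Q$ and the {\em returning arrows}, which form a
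basis of $D\LL_n$.

For an $S$-algebra $B$, regard $D\LL\otimes_kB$ as a bimodule over
$\LL\otimes_kB$, factor by factor and with no twist.
Put
\[
F(B)=\bigl\{(f,w)\in\Alg_S(\GG,B)\times(D\LL_n\circ B)
\bigm| c_fw+(-1)^nwc_f=0\bigr\}.
\]
This is a functor of $B$: a homomorphism $h:B\to B'$ sends $(f,w)$ to
$(hf,(1\otimes h)w)$.

\begin{pro}\label{trivial}
There is a bijection $\Alg_S((\dtnL)^{!,op},B)\simeq F(B)$, natural in $B$.
\end{pro}

\begin{proof}
By Lemma \ref{square} for $\dtnL$, the left hand side is the set of pairs
$(c,w)$, with $c\in\LL_1\circ B$ and $w\in D\LL_n\circ B$, whose square in
$\dtnL\otimes_kB$ is zero.
Since $\nu$ acts on $\LL_1$ by $(-1)^n$, this square is
$(c^2,\ cw+(-1)^nwc)$.
By Lemma \ref{square} for $\LL$, we have $c^2=0$ if and only if $c=c_f$ for a
unique $f\in\Alg_S(\GG,B)$.
\end{proof}

\section{$(n+1)$-preprojective algebra of a Koszul algebra}

Assume now that $\LL$ is also {\em Koszul}, that is, $S$ has a graded
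projective resolution over $\LL$ whose $t$-th term is generated in degree $t$.
Put $V=kQ_1$ and $R=\Ker\mu_2$.
We use two standard facts.

\begin{enumerate}
\item[(K1)]
We have $\LL=kQ/(R)$, and $\GG=kQ/(R^\perp)$ is Koszul (Subsections 2.2, 2.3
and 2.9 of \cite{bgs96}).

\item[(K2)]
Let $K_0=S$, $K_1=V$, and
$K_t=\bigcap_{r+s=t-2}V^rR^\perp V^s\subseteq kQ_t$ for $t\ge2$.
As a bimodule, the Koszul algebra $\GG$ has a resolution by the finitely
generated projective bimodules $P_t=\GG\otimes_SK_t\otimes_S\GG$, whose
differential $d_t:P_t\to P_{t-1}$ is the restriction of the map sending
$u\otimes\xa_1\cdots\xa_t\otimes v$ to
\[
u\xa_1\otimes\xa_2\cdots\xa_t\otimes v
+(-1)^t\,u\otimes\xa_1\cdots\xa_{t-1}\otimes\xa_tv.
\]
This is the two-sided form of the Koszul resolution in Theorem 2.6.1 of
\cite{bgs96} (see Theorem 9.2 of \cite{bk99}, or Section 2.2 of \cite{gi20}).
We set $P_{-1}=0$ and $d_0=0$.
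\end{enumerate}

Let $\GG^e=\GG\otimes_k\GG^{op}$.
A $\GG$-bimodule is a left $\GG^e$-module by $(u\otimes v)y=uyv$, and a right
$\GG^e$-module by $y(u\otimes v)=vyu$.
The {\em $(n+1)$-preprojective algebra} of $\GG$ is the tensor algebra
\[
\Pi(\GG)=T_\GG E,\qquad E=\Ext^n_{\GG^e}(\GG,\GG^e),
\]
where Ext is taken for left $\GG^e$-modules, so that $E$ is a right
$\GG^e$-module.
When $\GG$ is finite dimensional, as in \cite{g19}, this bimodule can also be
written as $\Ext^n_\GG(D\GG,\GG)$ (see Section 2.3 of \cite{gi20}).

By (K1), $\mu_t$ is surjective with kernel $\sum_{r+s=t-2}V^rRV^s$, and the
orthogonal complement of this sum is $K_t$.
So \eqref{hat} is an isomorphism $D\LL_t\simeq K_t$.
It maps $e_j(D\LL_t)e_i$ onto $e_iK_te_j$.
In particular, $P_t=0$ for $t>n$.

\begin{lem}\label{commutator}
Let $f\in\Alg_S(\GG,B)$, and regard $B$ as a $\GG$-bimodule through $f$.
The maps
\[
D\LL_t\circ B\lrw B\otimes_{\GG^e}P_t,\qquad
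\xi\otimes b\longmapsto b\otimes(1\otimes\wh\xi\otimes1)
\]
are bijective, and they identify $1\otimes d_t$ with
$w\mapsto wc_f+(-1)^tc_fw$.
\end{lem}

\begin{proof}
The maps are bijective because
\[
B\otimes_{\GG^e}P_t=B\otimes_{S^e}K_t
=\bigoplus_{i,j}e_jBe_i\otimes_ke_iK_te_j.
\]
For $t\ge1$, grouping the paths in \eqref{hat} by their leftmost or by their
rightmost arrow gives
$\wh\xi=\sum_{\xa\in Q_1}\xa\,\wh{\xi\xa}
=\sum_{\xa\in Q_1}\wh{\xa\xi}\,\xa$.
Therefore
\[
d_t(1\otimes\wh\xi\otimes1)
=\sum_{\xa}\xa\otimes\wh{\xi\xa}\otimes1
+(-1)^t\sum_{\xa}1\otimes\wh{\xa\xi}\otimes\xa.
\]
Since $b\otimes uyv=f(v)bf(u)\otimes y$ in $B\otimes_{\GG^e}P_{t-1}$, the map
$1\otimes d_t$ sends $w=\xi\otimes b$ to
\[
\sum_{\xa}\xi\xa\otimes bf(\xa)+(-1)^t\sum_{\xa}\xa\xi\otimes f(\xa)b
=wc_f+(-1)^tc_fw.\qedhere
\]
\end{proof}

\begin{pro}\label{prepro}
There is a bijection $\Alg_S(\Pi(\GG),B)\simeq F(B)$, natural in $B$.
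\end{pro}

\begin{proof}
A homomorphism $T_\GG E\to B$ is the same as a homomorphism $f:\GG\to B$
together with a $\GG$-bimodule map $E\to B$, where $\GG$ acts on $B$ through
$f$.
Fix $f$ and write $P^\vee=\Hom_{\GG^e}(P,\GG^e)$.
As $P_{n+1}=0$, the sequence
\[
P_{n-1}^\vee\stackrel{d_n^\vee}{\lrw}P_n^\vee\lrw E\lrw0
\]
is exact.
For finitely generated projective $P$, the natural map
$B\otimes_{\GG^e}P\to\Hom_{\GG^e}(P^\vee,B)$,
$b\otimes y\mapsto(\phi\mapsto b\,\phi(y))$, is bijective, since this holds
for $P=\GG^e$.
So applying $\Hom_{\GG^e}(-,B)$ to the sequence gives
\begin{equation}\label{top}
\Hom_{\GG^e}(E,B)\simeq
\Ker\bigl(1\otimes d_n:B\otimes_{\GG^e}P_n\lrw B\otimes_{\GG^e}P_{n-1}\bigr).
\end{equation}
By Lemma \ref{commutator}, this kernel consists of the $w\in D\LL_n\circ B$
with $wc_f+(-1)^nc_fw=0$, that is, with $(f,w)\in F(B)$.
Each of these identifications commutes with homomorphisms $B\to B'$.
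\end{proof}

\section{Twisted trivial extensions and $(n+1)$-preprojective algebras}

The two propositions give Theorem 5.3 of \cite{g19}.

\begin{thm}\label{main}
Let $\LL$ be a Koszul algebra of top degree $n$, for instance a Koszul
$n$-homogeneous algebra.
Then
\[
\Pi(\LL^{!,op})\simeq(\dtnL)^{!,op}.
\]
\end{thm}

\begin{proof}
By Propositions \ref{trivial} and \ref{prepro}, both $S$-algebras represent
the functor $F$.
So they are isomorphic by Yoneda's lemma.
\end{proof}

\begin{rem}
The isomorphism is explicit and graded.
As $\xb$ runs over the returning arrows, $P_n$ is the direct sum of the
projective bimodules generated by the elements $1\otimes\wh\xb\otimes1$.
Let $\pi_\xb\in P_n^\vee$ be the corresponding coordinate functions; their
classes $[\pi_\xb]$ generate $E$.
Under Proposition \ref{prepro}, the identity of $\Pi(\GG)$ corresponds to the
inclusion of $\GG$ together with $w=\sum_\xb\xb\otimes[\pi_\xb]$.
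Hence the isomorphism $(\dtnL)^{!,op}\to\Pi(\GG)$ fixes the arrows of $Q$ and
sends $\xb$ to $[\pi_\xb]$.
It takes the grading by the number of returning arrows to the tensor grading.
It takes the grading by path length to the one in which the arrows of $Q$ and
the $[\pi_\xb]$ have degree one.
\end{rem}

\begin{rem}
The presentation of $\Pi(\GG)$, which is a step in the proofs of \cite{g19}
and \cite{gi20}, is now a consequence of the theorem.
The dual space of $(\dtnL)_2$ is $D\LL_2\oplus\LL_{n-1}$.
So by \eqref{dual}, $\Pi(\GG)$ is the quotient of $k\tQ$ by $R^\perp$ and the
elements
\[
\wh q=\sum_{\xa,\xb}
\bigl(\xb(q\xa)\,\xa\xb+(-1)^n\xb(\xa q)\,\xb\xa\bigr),
\qquad q\in\LL_{n-1},
\]
where $\xa$ runs over $Q_1$ and $\xb$ over the returning arrows.
Up to the factor $(-1)^n$, these are the relations in Corollary 4.3 of
\cite{g19}.
For $n=1$ we have $\GG=kQ$, and we may take the dual basis $\{\xa^*\}$ of
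$Q_1$ as the returning arrows.
Then $q=1$ gives the classical preprojective relation
$\sum_\xa(\xa\xa^*-\xa^*\xa)$.
\end{rem}

\end{document}
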